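# The Complexity of Finding Supergraphs with CMSO Properties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(\varphi,t)$-supergraph of a graph $G$ is a supergraph of treewidth at most $t$ that satisfies the CMSO sentence $\varphi$. De Oliveira Oliveira showed how to decide its existence in time $f(|\varphi|,t)\cdot 2^{O(\Delta t)}\cdot n^{O(t)}$ for connected $n$-vertex graphs of maximum degree $\Delta$. We give an algorithm for all graphs. On a simple graph with $c$ components and treewidth $w$, its running time is bounded both by $f(|\varphi|,t)\cdot 2^{c+\Delta(t+1)}\cdot n^{t+O(1)}$ and by $f(|\varphi|,t)\cdot 2^{O(wn/\log n)}$.

We then determine how far the two hypotheses can be relaxed in polynomial time. Consider any class of simple graphs closed under topological minors, or the connected members of such a class. If it contains one of ten explicit sequences of graphs, the problem is NP-complete on it for some fixed $\varphi$ and $t$. Otherwise one explicit algorithm solves the problem in polynomial time for all $\varphi$ and $t$. Finally, we show that the dependence on $\Delta$ cannot be made subexponential unless $\mathrm{FPT}=\mathrm{W}[1]$, even for trees and $t=2$.

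## 1. Introduction

Graph completion problems ask whether a given graph can be extended, by new vertices and edges, to a graph with a prescribed property. Courcelle's theorem [Cou90] decides every property expressible in counting monadic second-order logic (CMSO) in linear time on graphs of bounded treewidth. It does not apply directly to completion problems, because there the sentence describes a graph that is not part of the input.

Call $G'$ a *$(\varphi,t)$-supergraph* of $G$ if $G\subseteq G'$, $G'\models\varphi$ and $\mathrm{tw}(G')\le t$. We write $\mathcal Y(\varphi,t)$ for the class of graphs that have one. De Oliveira Oliveira [Oli21, Theorem 6.2] proved that, for a computable $f$, membership of a connected graph in $\mathcal Y(\varphi,t)$ is decidable in time
$$f(|\varphi|,t)\cdot 2^{O(\Delta t)}\cdot n^{O(t)}.$$
This theorem does not cover disconnected graphs, and its bound becomes $2^{O(tn)}$ when the degree is unrestricted. In this work we remove both hypotheses and determine the price of doing so.

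### 1.1. Main Result

Our algorithm (Theorem 4.3) accepts every graph. Its running time is governed by a quantity $\mu_{t+1}(G)$. This counts the ways of splitting $G$ along a set of at most $t+1$ vertices, when isomorphic parts are not distinguished. For a simple graph with $c$ components and treewidth $w\ge1$ we obtain the bounds
$$f(|\varphi|,t)\cdot 2^{c+\Delta(t+1)}\cdot n^{t+O(1)}\qquad\text{and}\qquad f(|\varphi|,t)\cdot 2^{10wn/\log n}.$$
The first extends the theorem of [Oli21]. The second is subexponential on all inputs.

A second algorithm (Theorem 5.4) runs in linear time, with a computable constant, when the lengths of all cycles, and of all paths between vertices of degree at least three, are bounded. This includes all graphs of bounded treedepth.

### 1.2. A Dichotomy

A bound on the degree defines a class closed under topological minors. We show that, unless $\mathrm P=\mathrm{NP}$, our two algorithms together cover *every* tractable class with this closure property, with or without connectivity (Theorem 6.4). There are four obstructions to tractability in general, and six for connected inputs.

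For example, the problem is polynomial on caterpillars of arbitrary degree, and linear on subdivided stars. It is NP-complete on trees with only two vertices of degree greater than two. It is also NP-complete on graphs consisting of one cycle and some disjoint paths, so connectivity matters already for $\Delta=2$.

### 1.3. The Running Time

For a fixed sentence and $t=2$, time $2^{o(\Delta)}n^{O(1)}$ on trees would imply $\mathrm{FPT}=\mathrm W[1]$. So would time $2^{o(c)}n^{O(1)}$ on forests of maximum degree three (Theorem 7.3). The same theorem ties the coefficients of $\Delta$ and $c$ to the complexity of Set Cover. It also excludes time $2^{O(n^{1-\varepsilon})}$ under the Satisfiability Hypothesis of Stearns and Hunt [SH90].

We do not use the Exponential Time Hypothesis, which has recently been refuted (see [MIT26]). We leave open whether time $2^{o(n/\log n)}$ is possible for all fixed $\varphi$ and $t$.

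In the first bound, the exponent of $n$ must grow with $t$ unless $\mathrm{FPT}=\mathrm W[1]$, for a known reason. The graphs of bandwidth at most $t$ are the subgraphs of $t$-th powers of paths. They have degree at most $2t$, and recognizing them is W[1]-hard on trees [BFH94].

### 1.4. Related Work

The sub-decomposition construction of [Oli21] shows, in effect, that $\mathcal Y(\varphi,t)$ is generated by a hyperedge replacement (HR) grammar. Lautemann [Lau90] parsed such grammars in polynomial time on graphs in which deleting boundedly many vertices leaves $O(\log n)$ components. Chiang et al. [CAB+13] obtained the bound $O((3^\Delta n)^{k+1})$ for connected graphs and a fixed grammar with rules of treewidth $k$. These algorithms already improve the constants of [Oli21], but their bounds are exponential in $n$ in general.

Our first algorithm refines Lautemann's with two known ideas. Identifying isomorphic components was used for particular problems by Bodlaender and van Rooij [BR16] and by Bodlaender, Nederlof and van der Zanden [BNZ16]. The convolution in Lemma 3.3 follows Cygan and Pilipczuk [CP10] and van Rooij [Roo21].

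NP-complete HR languages have long been known [LW87], as has the NP-completeness of a related completion problem for coloured graphs [BF96]. Those results do not classify the input classes for the present problem.

When $\mathcal Y(\varphi,t)$ is closed under minors, its excluded minors are computable by a theorem of Courcelle and Sénizergues [CS96]. Our second algorithm applies their theorem to an encoding of the input, and assumes nothing about $\varphi$. For each fixed choice of the parameters, the mere existence of such an algorithm follows nonconstructively from Ding's well-quasi-ordering theorem [Din92].

### 1.5. Proof Sketch and Organization of the Paper

Section 2 fixes notation. Section 3 describes the subgraphs that can occur in a derivation of $G$ and counts them up to isomorphism. Section 4 turns this description into the main algorithm. Section 5 encodes graphs by trees of bounded height, so that a minor relation between the trees implies a subgraph relation between the graphs.

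Section 6 proves the dichotomy. A graph on which both algorithms are slow contains one long thread and many large paths or stars. The length of the thread can be used to limit the size of the supergraph, and packing the paths or stars into the remaining room is NP-hard. Section 7 contains the quantitative lower bounds.

## 2. Preliminaries

**Graphs:** Graphs are finite and loopless. Parallel edges are allowed, but from Section 5 on the input graphs are simple. We write $n=|V(G)|$ and $\|G\|=n+|E(G)|$, and assume that the input has $n\ge2$. Lengths count edges, and logarithms are binary. A *branch vertex* has degree at least three. An *embedding* is an isomorphism onto a subgraph. A graph is a *topological minor* of $G$ if one of its subdivisions embeds in $G$.

**Treewidth:** For a computable $f$, one can test whether $\mathrm{tw}(G)\le t$ [Bod96], and test isomorphism of graphs of treewidth at most $t$ [LPPS17], in time $f(t)\|G\|^{O(1)}$. The isomorphism test can handle parallel edges and a list of distinguished vertices: subdivide every edge, and attach a cycle of length $2i+1$ to the $i$-th distinguished vertex.

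**CMSO Logic:** Sentences quantify over vertices, edges, and sets of either. They may test equality, membership, incidence, and cardinality modulo a constant.

**Grammars:** A *boundaried graph* of *sort* $B\subseteq\{1,\dots,k\}$ is a graph $H$ with an injection $\nu:B\to V(H)$. We say that $\nu(s)$ has label $s$. An *atom* is a boundaried graph with at most one edge and no unlabelled vertex. We use three operations.

1. $\mathrm{add}_s(H)$ adds an isolated vertex with an unused label $s$.
2. $\mathrm{fg}_s(H)$ removes the label $s$ and keeps its vertex.
3. $H_1\oplus H_2$, for graphs of the same sort, is their disjoint union with equally labelled vertices identified. All edges are kept.

A *$k$-grammar* has a finite set $Q$ of nonterminals, each with a sort. Its rules respect sorts and have the forms $q\to\text{atom}$, $q\to\mathrm{add}_s(p)$, $q\to\mathrm{fg}_s(p)$ and $q\to p_1\oplus p_2$. It generates the graphs derivable from designated initial nonterminals of empty sort. Such grammars are special HR grammars.

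**Theorem 2.1** ([Cou90, CE12]). *From $\varphi$ and $t$ one can compute a $(t+1)$-grammar that generates exactly the models of $\varphi$ of treewidth at most $t$.*

## 3. Pieces of a Graph

In this section we describe the boundaried graphs from which a given graph $G$ can be built.

**Definition 3.1.** Let $S\subseteq V(G)$. An *$S$-bridge* is either an edge with both ends in $S$, or a component of $G-S$ together with the edges joining it to $S$. For a set $X$ of $S$-bridges, let $G[S,X]$ be the subgraph formed by the vertices of $S$ and the members of $X$. Bridges $\beta,\beta'$ are *equivalent* if some isomorphism $G[S,\{\beta\}]\to G[S,\{\beta'\}]$ fixes $S$ pointwise. If the equivalence classes have sizes $m_1,\dots,m_h$, we put
$$\mathrm{Box}(S)=\prod_{i=1}^h\{0,\dots,m_i\},\qquad \mu_k(G)=\max_{|S|\le k}|\mathrm{Box}(S)|.$$

A *piece* is a graph $G[S,X]$ with a bijective labelling $\nu:B\to S$. Its *profile* $x\in\mathrm{Box}(S)$ counts the members of $X$ in each class. The pair $(\nu,x)$ determines the piece up to isomorphism, and we write $P(\nu,x)$ for a representative. The next lemma shows that pieces decompose only into pieces.

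**Lemma 3.2.** *Let $P=P(\nu,x)$.*

1. *$P\cong\mathrm{add}_s(H)$ if and only if $\nu(s)$ is isolated in $P$ and $H\cong P-\nu(s)$. In that case $P-\nu(s)$ is a piece.*
2. *$P\cong\mathrm{fg}_s(H)$ if and only if $H$ is isomorphic to $P$ with the label $s$ put on some unlabelled vertex. Every such graph is a piece.*
3. *$P\cong H_1\oplus H_2$ if and only if $H_1\cong P(\nu,x_1)$ and $H_2\cong P(\nu,x_2)$ for some profiles with $x_1+x_2=x$.*

*Proof.* A subgraph $H$ containing $S$ has the form $G[S,X]$ exactly when it contains every edge of $G$ incident with $V(H)\setminus S$. This property survives deleting an isolated labelled vertex, and also labelling a further vertex. That gives (1) and (2).

In (3), the two summands partition the edges and the unlabelled vertices of $P$. An edge at an unlabelled vertex lies in the same summand as that vertex. So both summands are pieces, and they partition the bridges of $P$. Conversely, every partition of the bridges expresses $P$ as a sum. ∎

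All the splits in (3) can be processed at once.

**Lemma 3.3.** *Given $U,V\subseteq\mathrm{Box}(S)$, one can compute $(U+V)\cap\mathrm{Box}(S)$ in time $|\mathrm{Box}(S)|\cdot\|G\|^{O(1)}$.*

*Proof.* Put $\langle x\rangle=\sum_i x_i\prod_{j<i}(m_j+1)$ and $|x|=\sum_i x_i\le\|G\|$. Suppose that $x,y,z\in\mathrm{Box}(S)$ and $\langle x\rangle+\langle y\rangle=\langle z\rangle$. In this mixed-radix addition, a carry out of position $i$ lowers the digit sum by $m_i\ge1$. Hence $z=x+y$ if and only if also $|x|+|y|=|z|$.

Now put $e(x)=(2\|G\|+1)\langle x\rangle+|x|$. For vectors in the box, $z=x+y$ if and only if $e(z)=e(x)+e(y)$. It therefore suffices to multiply the polynomials $\sum_{x\in U}\xi^{e(x)}$ and $\sum_{y\in V}\xi^{e(y)}$ by the fast Fourier transform. The logarithmic overhead is polynomial in $\|G\|$, since $|\mathrm{Box}(S)|\le2^{\|G\|}$. ∎

**Lemma 3.4.** *For a computable function $g$, the following hold.*

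1. *If $G$ has $c$ components and maximum degree $\Delta$, then $\mu_k(G)\le2^{c+\Delta k}$.*
2. *Suppose that $G$ is simple and that, whenever $|S|\le k$, at most $b$ components of $G-S$ have more than $b$ vertices. Then $\mu_k(G)\le(n+1)^{g(b,k)}$.*
3. *If $G$ is simple and has treewidth at most $w$, where $w\ge1$, then $\mu_k(G)\le g(w,k)\,2^{9wn/\log n}$.*

*Proof.* Fix $S$ with $|S|\le k$. Every bridge is a component of $G$ or has an edge incident with $S$. So there are at most $c+\Delta k$ bridges, and (1) follows from $m+1\le2^m$.

Let $G$ be simple and $s>0$. Let $b_s$ count the components of $G-S$ with more than $s$ vertices, and let $\tau_s$ count the equivalence classes among the other components. Then
$$|\mathrm{Box}(S)|\le2^{k^2+b_s}(n+1)^{\tau_s}.\tag{3.1}$$
Since $\tau_b\le b\,2^{(b+k)^2}$, this gives (2).

For (3), we first check that there are at most $2^{4wj}$ nonisomorphic simple graphs of treewidth at most $w$ on $j$ vertices. Take a rooted tree decomposition in which every node introduces exactly one vertex. Colour the vertices with $w+1$ colours, injectively on each bag. At each node, record the colour of the new vertex and the colours of its neighbours in the bag. Each such neighbour was introduced at the nearest ancestor with its colour, so the tree and these records determine the graph. There are at most $(4(w+1)2^w)^j\le2^{4wj}$ possibilities.

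The class of a bridge $\beta$ is determined by the graph $G[S,\{\beta\}]$ and the positions of the vertices of $S$ in it. Thus $\tau_s\le s\,2^{4w(s+k)}(s+k)^k$. Take $s=(\log n)/(8w)$. Then $b_s\le8wn/\log n$ and
$$\tau_s\log(n+1)\le\sqrt n\cdot 2^{4wk}(\log n+k)^{k+1}\log(n+1).$$
The right side is at most $n/\log n$ plus a computable function of $w$ and $k$. Now apply (3.1). ∎

## 4. $(\varphi,t)$-Supergraphs

We first restate the sub-decomposition construction of [Oli21, Section 4] for grammars.

**Lemma 4.1.** *From $\varphi$ and $t$ one can compute a $(t+1)$-grammar generating $\mathcal Y(\varphi,t)$.*

*Proof.* Start with the grammar of Theorem 2.1. For each nonterminal $q$ and each subset $B$ of its sort, create a nonterminal $q_B$ of sort $B$. Transform the rules as follows.

- $q\to\text{atom}$ yields $q_B\to H$ for every subgraph $H$ of the atom that has sort $B$.
- $q\to\mathrm{add}_s(p)$ yields $q_B\to\mathrm{add}_s(p_{B\setminus\{s\}})$ if $s\in B$, and $q_B\to p_B$ otherwise.
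- $q\to\mathrm{fg}_s(p)$ yields $q_B\to\mathrm{fg}_s(p_{B\cup\{s\}})$ and $q_B\to p_B$.
- $q\to p\oplus p'$ yields $q_B\to p_B\oplus p'_B$.

Here $q_B\to p_B$ abbreviates a sum with an edgeless atom. By induction on derivations, $q_B$ derives exactly those subgraphs of graphs derived from $q$ that retain precisely the labels in $B$. Declare $q_\emptyset$ initial whenever $q$ is. ∎

**Lemma 4.2.** *If a $(t+1)$-grammar with nonterminal set $Q$ generates $G$, then $G$ has a derivation of height at most $(\|G\|+1)(t+2)|Q|$. Moreover, each class $\mathcal Y(\varphi,t)$ is in NP.*

*Proof.* Let the *weight* of a boundaried graph be its number of edges plus its number of unlabelled vertices. Take a derivation of $G$ with the fewest nodes. From a node to a child, the pair (weight, number of labels) does not increase lexicographically. It stays the same only in a sum whose other summand has weight zero, and then the two nodes derive isomorphic graphs. By minimality, no nonterminal repeats along a stretch where the pair is constant. This proves the height bound.

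At each depth, at most $\|G\|$ nodes have positive weight. A subtree of weight zero has height at most $(t+2)|Q|$. So for a fixed grammar the derivation has polynomial size. It can be guessed, together with an isomorphism from its value to $G$. ∎

**Theorem 4.3 (Main Theorem).** *There are a computable function $f$ and an algorithm that, given a CMSO sentence $\varphi$, a positive integer $t$ and an arbitrary graph $G$, decides whether $G$ has a $(\varphi,t)$-supergraph within each of the following time bounds.*

1. *$f(|\varphi|,t)\cdot\mu_{t+1}(G)\cdot n^{t+1}\cdot\|G\|^{O(1)}$.*
2. *$f(|\varphi|,t)\cdot2^{c+\Delta(t+1)}\cdot n^{t+1}\cdot\|G\|^{O(1)}$, if $G$ has $c$ components and maximum degree $\Delta$.*
3. *$f(|\varphi|,t)\cdot2^{10wn/\log n}$, if $G$ is simple and $w=\max\{1,\mathrm{tw}(G)\}$.*

*Proof.* Reject if $\mathrm{tw}(G)>t$. Otherwise compute the grammar of Lemma 4.1. For every set $S$ of at most $t+1$ vertices, compute the $S$-bridges and their equivalence classes by the isomorphism test of Section 2.

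There are at most $(n+1)^{t+1}$ labellings $\nu$. For each $\nu$ and each nonterminal $q$ of the same sort, let $T_i(q,\nu)$ be the set of profiles $x$ such that $P(\nu,x)$ has a derivation from $q$ of height at most $i$. We compute the tables $T_{i+1}$ from the tables $T_i$, one rule at a time.

- An atom is compared directly with each piece.
- For a rule with $\mathrm{add}_s$ or $\mathrm{fg}_s$, Lemma 3.2 gives at most $n$ possible arguments for each piece. We compute their profiles and look them up.
- By Lemma 3.2, a rule $q\to p_1\oplus p_2$ contributes $(T_i(p_1,\nu)+T_i(p_2,\nu))\cap\mathrm{Box}(S)$, where $S$ is the image of $\nu$. We compute this set by Lemma 3.3.

For one rule and one labelling, each case takes time $\mu_{t+1}(G)\|G\|^{O(1)}$. By Lemma 4.2 we may stop after $(\|G\|+1)(t+2)|Q|$ rounds. We accept if $G$, viewed as a piece without labels, occurs in the table of an initial nonterminal. This proves (1).

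Bounds (2) and (3) follow from Lemma 3.4. For (3), note that $w\le t$ unless we have rejected, and that $n^{t+O(1)}$ is at most $2^{n/\log n}$ times a computable function of $t$. ∎

## 5. A Linear-Time Case

From now on, input graphs are simple. Let $\lambda(G)$ be the largest length of a cycle of $G$ or of a path between two branch vertices, and let $\lambda(G)=0$ if there is neither. In this section we solve the problem in linear time when $\lambda(G)$ is bounded. On such graphs $\mu_{t+1}$ can be superpolynomial, as subdivided stars show.

An *MSO transduction* guesses finitely many sets of vertices and edges, takes boundedly many copies of the incidence structure of its input, and defines an output graph inside them by MSO formulas. Taking an arbitrary minor is an example. We use two published results.

**Theorem 5.1.**

1. ([CE12, Chapter 7]) *From an HR grammar and an MSO transduction, one can compute an HR grammar for the image of the generated set.*
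2. ([CS96]) *From an HR grammar that generates a minor-closed set, one can compute the finite list of excluded minors of that set.*

A *$d$-layout* of $G$ is a rooted forest $F\subseteq G$ with the following properties.

- Every root-to-leaf path has at most $d$ vertices.
- Every edge of $G$ between vertices of $F$ joins a vertex to one of its ancestors.
- Every component of $G-V(F)$ is a path, called a *tail*, joined to $F$ by a single edge at one of its ends.

**Lemma 5.2.** *A $d$-layout with $d\le3\lambda(G)+1$ can be found in linear time.*

*Proof.* In a component that is a path, keep one end and make the rest a tail. In any other component, start from each vertex of degree one and let the vertices before the first branch vertex form a tail. Let $F$ be a depth-first search forest of the remaining graph.

Consider a path in $F$ outside the path components. A stretch of it without branch vertices lies on a cycle of $G$ or on a path between two branch vertices, so it has at most $\lambda(G)$ vertices. The part from its first to its last branch vertex has at most $\lambda(G)+1$ vertices. Hence the path has at most $3\lambda(G)+1$ vertices. ∎

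For fixed $d$, we encode a graph with a $d$-layout as a rooted tree $T(G,F)$. Put a new root $\rho$, at depth $0$, above the roots of $F$. For every tail, add a *tail node* as a child of the vertex to which the tail is attached. Then hand out labelled *tokens*.

- A vertex of $F$ at depth $i$ owns one token $(i,\mathsf{vertex})$. It also owns a token $(i,j)$ if it is adjacent in $G$ to its ancestor at depth $j$.
- A tail node at depth $i$ owns one token $(i,\mathsf{tail})$ for each vertex of its tail.

Number the possible labels $1,\dots,z$, and put $h=d+z+2$. Replace each token with label number $a$ by a path from its owner down to depth $d+1+a$, where it forks into two paths that continue to depth $h$. Finally attach two paths of length $h$ to $\rho$. All leaves now have depth $h$, and the tree has $O_d(n)$ vertices.

**Lemma 5.3.** *Let $F,F_1$ be $d$-layouts of $G,G_1$. If $T(G,F)$ is a minor of $T(G_1,F_1)$, then $G$ embeds in $G_1$.*

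*Proof.* Call the trees $T$ and $T_1$, and let $(B_x)_{x\in V(T)}$ be the branch sets of a minor model. Every vertex of $T$ lies on a path with $2h+1$ vertices centred at $\rho$. The corresponding branch sets contain a path of $T_1$ that visits all of them in order. Since $T_1$ has height $h$, this path has exactly one vertex in each of these sets and is centred at the root of $T_1$. Its vertex in $B_x$ is therefore the vertex $e(x)$ of $B_x$ nearest to the root. It follows that $e$ is injective and preserves depths and parents.

At depths greater than $d+1$, the vertices with two children are exactly the forks of tokens. The depth of a fork determines its label, and the label gives the depth of its owner. So $e$ maps the tokens of each owner $x$ injectively to equally labelled tokens of $e(x)$. Consequently $e$ maps $V(F)$ into $V(F_1)$ and preserves the edges of $G$ between these vertices. It also sends the tails at each vertex $v$ injectively to tails at $e(v)$ that are at least as long. ∎

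**Theorem 5.4.** *There are a computable function $f$ and an algorithm that, given $\varphi$, $t$ and a simple graph $G$, decides whether $G$ has a $(\varphi,t)$-supergraph in time $f(|\varphi|,t,\lambda(G))\cdot\|G\|$.*

*Proof.* Compute a $d$-layout $F$ by Lemma 5.2. For this $d$, passing from a nonempty simple graph $G_1$ to the trees $T(G_1,F_1)$ is an MSO transduction. Indeed, the layout can be guessed and checked, depths are definable, and each vertex of $G_1$ accounts for boundedly many vertices of the tree.

Let $\mathcal M$ be the set of all minors of these trees, for $G_1\in\mathcal Y(\varphi,t)$. By Lemma 4.1 and Theorem 5.1, we can compute an HR grammar for $\mathcal M$ and then its excluded minors. This computation depends only on $\varphi$, $t$ and $d$.

The class $\mathcal Y(\varphi,t)$ is closed under subgraphs. By Lemma 5.3, therefore, $G\in\mathcal Y(\varphi,t)$ if and only if $T(G,F)\in\mathcal M$. We test this tree for the excluded minors in linear time by Courcelle's theorem. ∎

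## 6. Classes Closed under Topological Minors

In this section we show that Theorems 4.3 and 5.4 account for all tractable classes closed under topological minors. We call a problem *NP-complete on* a class if it is in NP and is NP-hard by a reduction whose outputs lie in that class.

**Definition 6.1.** A graph with two distinguished vertices $o,o'$ has five *closings*.

1. Identify $o$ and $o'$.
2. Attach two leaves to each of $o$ and $o'$.
3. Identify $o$ and $o'$, and call the resulting vertex the *hub*.
4. Identify $o$ and $o'$, and attach to the resulting vertex a new vertex, the *hub*.
5. Attach two leaves to $o'$, and call $o$ the *hub*.

An *anchor* of type $i$ is the $i$-th closing of a path of length $\ell\ge3$ with ends $o,o'$. This path, or the cycle it becomes, is the *thread* of the anchor.

For $\kappa\in\{\mathsf{path},\mathsf{star}\}$, the graph $O_i^\kappa(\ell;a_1,\dots,a_m)$ consists of this anchor and $m$ disjoint *items*. The $j$-th item is a path or a star, according to $\kappa$, with $a_j$ edges. If $i\ge3$, the hub is joined to one end of each path, or to the centre of each star. We write $O_i^\kappa(r)$ when $\ell=m=a_1=\dots=a_m=r$.

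These graphs are connected when $i\ge3$. Each $O_i^\kappa(\ell;a_1,\dots,a_m)$ is a topological minor of $O_i^\kappa(r)$ for every $r\ge\max\{\ell,m,a_1,\dots,a_m\}$.

### 6.1. Unavoidable Graphs

**Lemma 6.2.** *Let $r\ge3$, $k\ge1$ and $b=r^r+k(2r+3k+3)$. Suppose that $\lambda(G)\ge2r^2$ and that, for some $S$ with $|S|\le k$, more than $b$ components of $G-S$ have more than $b$ vertices. Then $G$ has a topological minor $O_i^\kappa(r)$ with $i\le2$. If $G$ is connected, it also has one with $i\ge3$.*

*Proof.* We first show that $G$ has a cycle of length at least $r$, or two branch vertices at finite distance at least $2r$. Suppose not. Let $P$ be a path between branch vertices, and let $R$ be a shortest path with the same ends. The vertices of $R$ cut $P$ into fewer than $2r$ parts. Each part is an edge of $R$ or forms a cycle with a subpath of $R$, so it has length less than $r$. Thus $\lambda(G)<2r^2$, a contradiction.

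A long cycle is an anchor of type 1. A shortest path between distant branch vertices, with two further neighbours of each end, is an anchor of type 2. In both cases the thread has length at least $r$.

Call a component of $G-S$ *large* if it has more than $b$ vertices. If $G$ is connected, some $v\in S$ has neighbours in at least $2r+3k+3$ large components, and we find an anchor with hub $v$. A long cycle through $v$ has type 3. A long cycle avoiding $v$, with a shortest path from $v$ to it, is a subdivided anchor of type 4. If there is no long cycle, then some branch vertex has distance at least $r$ from $v$, which gives type 5.

In every case the anchor is a union of at most three paths or cycles. Each of these meets at most $k+1$ components of $G-S$. So there are $2r$ large components disjoint from the anchor, and for $i\ge3$ we may take them adjacent to $v$. Choose a rooted spanning tree in each, with the root adjacent to $v$ if $i\ge3$. Such a tree has more than $r^r$ vertices. It therefore has a path of length $r$ from the root, or a vertex with $r$ children. One of the two outcomes occurs in $r$ components. Together with the anchor, they contain a subdivision of $O_i^\kappa(r)$. ∎

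### 6.2. Hardness

**Lemma 6.3.** *For each $i$ and $\kappa$ there is a CMSO sentence $\varphi$ such that membership in $\mathcal Y(\varphi,8)$ is NP-complete on the graphs $O_i^\kappa(\ell;a_1,\dots,a_m)$.*

*Proof.* Membership in NP is Lemma 4.2. We reduce from the following problem: given integers $a_1,\dots,a_{3m}\ge5$ in unary, can they be partitioned into triples of the form $(x,y,x+y)$?

This problem is NP-hard. Numerical Matching with Target Sums asks to pair the numbers of two lists so that the sums form a given third list, and it is strongly NP-complete [GJ79, SP17]. Add $K$, $3K$ and $4K$ to the numbers of the three lists, where $K\ge5$ exceeds twice every number. Every valid triple must then take one number from each list.

*The sentence.* A *frame* is built from a ladder. The ladder has two paths, called *rows*, with vertices in columns $0,\dots,W+1$, and an edge between the two vertices of each column. Partition the columns $1,\dots,W$ into intervals of size at least two. Each interval gives one *segment* in the top row, and is split into two nonempty consecutive *segments* in the bottom row. So the sizes of the segments form triples $(x,y,x+y)$.

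Every segment $I$ receives a *socket*.

- If $\kappa=\mathsf{star}$, the socket is a new vertex adjacent to all of $I$.
- If $\kappa=\mathsf{path}$, it is a new path on $|I|+2$ vertices whose inner vertices are matched, in order, to $I$. Its two ends are called *tips*.

A *host* is obtained from a frame in four steps.

1. Replace every edge by a path of length $32$.
2. Add three *connectors*. Two are paths of lengths $4$ and $8$, from new vertices $o$ and $o'$ to the left ends of the top and bottom rows respectively. The third is a path of length $16$ between the right ends of the rows.
3. Apply the $i$-th closing.
4. If $i\ge3$, join the hub to each socket, at one tip when the socket is a path.

Call the edges added in steps 3 and 4 *short*. Each of them is incident with the hub or with a leaf.

Hosts have treewidth at most $8$. To see this, sweep the frame with bags holding the row vertices of two consecutive columns, their socket neighbours, and the hub. The tips, $o$, $o'$, the leaves and the subdivision vertices fit into additional bags of size at most five.

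The class of hosts is defined by a CMSO sentence $\varphi$. It guesses the rows, segments, sockets and connectors, and treats the subdivided edges as paths of fixed length. The only comparisons of unbounded lengths say that a given matching between two paths is an isomorphism, which is expressible.

*The instance.* Put $A=\sum_j a_j$ and $\ell=32(A+2)+28$. Let
$$G=O_i^{\mathsf{star}}(\ell;a_1,\dots,a_{3m})\quad\text{or}\quad G=O_i^{\mathsf{path}}\bigl(\ell;32(a_1+1),\dots,32(a_{3m}+1)\bigr).$$
If the triples exist, take the frame whose segment sizes are the $a_j$, so that $2W=A$. The rows and connectors of its host form a thread of length $\ell$. Each item fits in the corresponding socket, a star using the first edges of the subdivided edges at its centre. Thus $G$ embeds in a host.

*The image of the thread.* Conversely, let $G$ embed in some host. The image of the thread is a cycle or a path between branch vertices. It therefore consists of whole subdivided frame edges, whole connectors, and at most two short edges, which must be at the hub. Its length is $28$ modulo $32$. Hence it contains all three connectors and no short edge.

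The rest of this image consists of two disjoint paths from the left ends of the rows to their right ends. We call them *passes*. Together they contain $A+2$ frame edges, and so $A+4$ frame vertices.

The items avoid the hub of the host. For $i=3,5$, that hub lies on the image of the thread. For $i=4$ it does not. In that case the edge from the hub of $G$ to the thread joins two branch vertices, so it is mapped to a short edge at the hub. Hence hub is mapped to hub. The leaves added by the closing have their only neighbour on the image of the thread. So in all cases the items lie in the subdivided frame and avoid the passes.

*Stars.* In the subdivided frame only sockets have degree above four. So item $j$ is centred at a socket whose segment has size at least $a_j$. Call such sockets *occupied*.

For a column $s\in\{1,\dots,W\}$, let $u_s$ be the number of occupied sockets among the two attached to it. Its two row vertices and these two sockets separate the left ends of the rows from the right ends. The passes use at least two of these four vertices, and hence at least $u_s$ of the row vertices. If $p$ sockets lie on the passes, then
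$$A+4\ \ge\ 4+p+\sum_s u_s\ \ge\ 4+p+A.$$
So equality holds throughout, and $p=0$. The passes then use both row vertices of every column, which forces $u_s=2$ for all $s$. Thus every socket is occupied, and each $a_j$ equals the size of its segment. This gives the triples.

*Paths.* Call the frame vertices other than tips *nodes*. There are $4W+4$ of them. Assign each socket node to the column to which it is matched. Each pass visits every column, so $A+4\ge2(W+2)$.

A path of the subdivided frame through exactly $s$ nodes has length at most $32(s+1)$, with equality only if both ends are tips. So item $j$ uses at least $a_j$ nodes, and counting nodes gives $(A+4)+A\le4W+4$.

It follows that $A=2W$ and that all these inequalities are tight. Each pass has one node per column, so the passes are the two rows. Each item avoids the rows and joins two tips. It is therefore a whole socket, whose segment has size $a_j$. All nodes are used, so every socket holds an item. This again gives the triples. ∎

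### 6.3. The Dichotomy

**Theorem 6.4.** *Let $\mathcal C$ be a class of simple graphs closed under topological minors. Let either $\mathcal G=\mathcal C$ and $J=\{1,2\}$, or let $\mathcal G$ be the class of connected members of $\mathcal C$ and $J=\{3,4,5\}$.*

1. *Suppose that for some $i\in J$ and some $\kappa$, all graphs $O_i^\kappa(r)$ belong to $\mathcal C$. Then for some CMSO sentence $\varphi$, membership in $\mathcal Y(\varphi,8)$ is NP-complete on $\mathcal G$.*
2. *Otherwise there are computable functions $f,g$ such that, given $\varphi$, $t$ and $G\in\mathcal G$, one can decide whether $G$ has a $(\varphi,t)$-supergraph in time $f(|\varphi|,t)\cdot n^{g(t)}$. The algorithm does not depend on $\mathcal C$.*

*Proof.* In case (1), $\mathcal G$ contains all instances constructed in Lemma 6.3.

In case (2), there is a single $r\ge3$ such that $O_i^\kappa(r)\notin\mathcal C$ for all $i\in J$ and both $\kappa$. Run the algorithms of Theorems 4.3 and 5.4 in parallel, and stop when one of them does. If $\lambda(G)<2r^2$, the second takes linear time. Otherwise, apply Lemma 6.2 with $k=t+1$. It shows that $G$ satisfies the hypothesis of Lemma 3.4(2), with $b$ depending only on $r$ and $t$. The first algorithm then has the stated running time. ∎

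## 7. The Exponential Factor

In this section we show that the factor $2^{c+\Delta(t+1)}$ in Theorem 4.3 cannot be improved much. We first work with *coloured* graphs. These are simple graphs without isolated vertices in which each vertex has one of the colours $1,\dots,p$. Embeddings must preserve colours, and sentences may test them.

For a coloured graph $H$, define an uncoloured graph $\widehat H$ as follows. Replace each edge $uv$, whose ends have colours $a$ and $b$ respectively, by a path $u,u',y_1,\dots,y_{2p},v',v$. Attach one new vertex to $y_a$ and one to $y_{2p+1-b}$. These two vertices and $y_1,\dots,y_{2p}$ form the *core* of the edge. Attach leaves to the core vertices until each has degree three.

**Lemma 7.1.** *For every sentence $\psi$ on coloured graphs there is a sentence $\varphi$ such that, for all $t\ge2$, a coloured graph $H$ has a coloured $(\psi,t)$-supergraph if and only if $\widehat H\in\mathcal Y(\varphi,t)$.*

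*Proof.* In $\widehat H$, the cores are exactly the components with more than one vertex of the subgraph induced by the branch vertices. They have bounded size, so $H$ is definable in $\widehat H$. Let $\varphi$ define the graphs $\widehat{H_1}$ with $H_1\models\psi$. The construction preserves treewidth and embeddings, which gives one direction.

Conversely, an embedding $\widehat H\to\widehat{H_1}$ maps each core onto a core, since all cores have $2p+2$ vertices. The vertices $u',v'$ are the only neighbours of their core that are not leaves. So they are mapped to the corresponding two vertices at the image core, and $u,v$ are mapped to the ends of an edge of $H_1$. The positions of the two extra core vertices show that colours are preserved. Hence $H$ embeds in $H_1$. ∎

An instance of *Choice Cover* consists of a universe $U$ of size $N\ge2$ and nonempty families $\mathcal F_1,\dots,\mathcal F_m$ of subsets of $U$. It asks whether one can cover $U$ by choosing one set from each family. Its size is $L=N+\sum_i\sum_{X\in\mathcal F_i}(|X|+1)$. The next reduction represents elements by binary names, as in the String Crafting reduction of [BZ17].

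**Lemma 7.2.** *There is a sentence $\varphi$ such that, for each fixed $t\ge2$, Choice Cover reduces in polynomial time to membership in $\mathcal Y(\varphi,t)$. The output has $O(L\log N)$ vertices. It can be required to be either*

*(a) a forest of maximum degree three with $N+1$ components, or*

*(b) a tree of maximum degree at most $N/(t-1)+3$.*

*Proof.* The *word path* of a word $x$ is the path whose colours read ${\vdash}\,x\,{\dashv}$. Because of the end markers, a word path can embed in a disjoint union of word paths only as a whole component. We use three disjoint copies of the alphabet, for *spine*, *key* and *item* vertices, and one more colour for hubs.

Give the elements $u\in U$ distinct binary names $x_u$ of length $\lceil\log N\rceil$. The coloured graph $H$ has one spine, which is the word path of the concatenation
$$\prod_{i=1}^m\Bigl(\#\prod_{X\in\mathcal F_i}\bigl(\ast\,\circ^{|X|}\bigr)\Bigr).$$
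Each $\ast$ stands for a set, and the $\circ$-vertices after it stand for the elements of that set. Join each $\circ$-vertex standing for $u$ to the first vertex of a new key path for $x_u$. For each $u\in U$, add one item path for $x_u$. This completes case (a).

In case (b), add a path of $t-1$ hubs and join one of its ends to the first spine vertex. Join the first vertex of each item to a hub, distributing the items evenly.

Call a key and an item *zipped* if some set of edges between them is a letter-preserving isomorphism of the two paths. Let $\psi$ say the following.

1. The spine vertices induce one word path. The key vertices induce a disjoint union of word paths, and so do the item vertices.
2. Every $\circ$-vertex has exactly one neighbour among the key vertices.
3. One $\ast$ can be selected in each $\#$-block so that every item is zipped to the key of a $\circ$-vertex belonging to a selected $\ast$.

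Suppose that $H$ embeds in a model of $\psi$. The spine, keys and items of $H$ are mapped onto whole word paths. By (2), each $\circ$-vertex has only its original key. So the selection in (3) covers $U$.

Conversely, given a cover, zip each item to a key of the same name in a chosen set. The resulting graph satisfies $\psi$. To bound its treewidth, take bags holding the hubs and two consecutive spine vertices. A zipped pair is a ladder with first rung $yy'$. Here $y$ is adjacent to a spine vertex $s$ and, in case (b), $y'$ is adjacent to a hub $z$. Attach the bags $\{z,s,y'\}$ and $\{s,y,y'\}$, omitting $z$ in case (a), and continue along the ladder with bags of size three. The other keys are pendant paths. So the treewidth is at most $t$.

Output $\widehat H$ and apply Lemma 7.1. ∎

Below, $o(x)$ means at most $x/\omega(x)$ for some computable, nondecreasing and unbounded function $\omega$.

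**Theorem 7.3.** *There is a CMSO sentence $\varphi$ such that, for each fixed $t\ge2$ and $0<\varepsilon<1$, the following hold for membership in $\mathcal Y(\varphi,t)$.*

1. *It is NP-complete on trees, and on forests of maximum degree three.*
2. *Time $2^{o(\Delta)}n^{O(1)}$ on trees, or $2^{o(c)}n^{O(1)}$ on such forests, implies $\mathrm{FPT}=\mathrm W[1]$.*
3. *Time $2^{(1-\varepsilon)(t-1)\Delta}n^{O(1)}$ on trees, or $2^{(1-\varepsilon)c}n^{O(1)}$ on such forests, implies that Set Cover with $N$ elements and $M$ sets of arbitrary size is solvable in time $2^{(1-\varepsilon)N}(N+M)^{O(1)}$.*
4. *Time $2^{O(n^{1-\varepsilon})}$ on trees implies that satisfiability of CNF formulas of length $L$ is decidable in time $2^{O(L^{1-\varepsilon/2})}$.*

*Proof.* In each case we reduce to Choice Cover and apply Lemma 7.2.

For (1) and (4), let $U$ be the set of clauses of a formula. Each variable contributes a family of two sets: the clauses satisfied when it is true, and those satisfied when it is false. The resulting graph has $O(L\log L)$ vertices. Membership in NP is Lemma 4.2.

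For (3), a Set Cover instance with budget $m\le M$ becomes $m$ copies of its family of sets.

For (2), we reduce from $k$-Clique using a small universe, following the approach of Kundu et al. [KPS+26, Section 12]. Let the input graph have vertex set $V$ and at least one edge, and put $D=2\lceil\log|V|\rceil$. Assign to the vertices distinct sets $C(v)\subseteq\{1,\dots,D\}$ of size $D/2$. Let $U$ consist of the triples $(i,j,s)$ with distinct $i,j\in\{1,\dots,k\}$ and $1\le s\le D$. We create two kinds of families.

- For each $i$, a family containing, for every vertex $v$, the set $\{(i,j,s):j\ne i,\ s\in C(v)\}$.
- For each $i<j$, a family containing, for every ordered pair $(u,v)$ of adjacent vertices, the set $\{(i,j,s):s\notin C(u)\}\cup\{(j,i,s):s\notin C(v)\}$.

Suppose that $v_i$, $v_j$ and $(u,v)$ are chosen in the families of $i$, of $j$ and of the pair $i<j$. All triples $(i,j,s)$ and $(j,i,s)$ are covered exactly when $C(u)\subseteq C(v_i)$ and $C(v)\subseteq C(v_j)$, that is, when $(u,v)=(v_i,v_j)$. So covers correspond to $k$-cliques.

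Here $N=O(k^2\log|V|)$, and $\Delta,c\le N+3$. Either assumed algorithm therefore solves $k$-Clique in time $2^{o(k^2\log|V|)}(k|V|)^{O(1)}$. The first factor is at most $|V|$ unless $|V|$ is bounded by a computable function of $k$. Hence $k$-Clique is fixed-parameter tractable. ∎

The recent refutations of the Set Cover Conjecture [CMZ26, KKN26] restrict the size of the sets, so they do not give the conclusion of (3).
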